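# VORONOI APPROXIMATION BY ARBITRARY POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $X$ be a stationary point process in $\mathbb R^d$, let $\rho$ be its distance from the origin, and let $v_X(K)$ be the union of the Voronoi cells whose nuclei lie in $K$. For $d\le3$ and isotropic $X$, the variance of the volume of $v_X(K)$ is shown to be at most $c_d\,\mathbb E\rho^{d+1}$ times the surface area of $K$, for every convex body $K$. No independence, mixing or ergodicity is assumed. Up to a dimensional constant, no unbiased weighting of the points has a smaller asymptotic variance. Both statements fail for $d\ge4$. This decides a question of Heveling and Reitzner. If $\mathbb E\rho^d<\infty$, the cell volumes form a hyperuniform measure for $d\le4$, and this fails for $d\ge5$. In higher dimensions the critical mixing rates are determined.

**1. Introduction.** Throughout, $X$ is a stationary point process in $\mathbb R^d$, $d\ge2$, which is simple and almost surely nonempty. The Voronoi cell $v_X(x)$ with nucleus $x\in X$ consists of the points for which $x$ is a nearest point of $X$. The *Voronoi approximation* $v_X(A)$ of a Borel set $A$ is the union of the cells with nucleus in $A$. Its volume $V(v_X(A))$ is the value at $A$ of the random measure
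$$\mu=\sum_{x\in X}V(v_X(x))\,\delta_x ,$$
and it is an unbiased estimator of $V(A)$.

For a Poisson process of intensity $\lambda$ and a convex body $K$ with surface area $S(K)$, Heveling and Reitzner [11] proved
$$\operatorname{Var}V(v_X(K))\le c_d\lambda^{-1-1/d}S(K).\tag{1}$$
Lower bounds, limit theorems and extensions to other sets followed for Poisson and binomial input [16, 19, 22, 25]. The counting estimator $X(K)/\lambda$ has the larger variance $\lambda^{-1}V(K)$. Heveling and Reitzner asked whether this advantage over counting is a general principle, valid for arbitrary point processes.

Estimate (1) says that the errors made by the cells along $\partial K$ cancel like independent random variables. We show that in the plane and in space this cancellation is forced by the geometry of the cells. Write $\rho$ for the distance from the origin to $X$.

THEOREM 1. *Let $d\in\{2,3\}$ and let $X$ be stationary and isotropic. Then every convex body $K$ satisfies*
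$$\operatorname{Var}V(v_X(K))\le c_d\,\mathbb E\rho^{d+1}\,S(K),$$
*where $c_d$ depends only on $d$. If $K$ is a ball, isotropy is not needed.*

For a Poisson process $\mathbb E\rho^{d+1}$ is a constant multiple of $\lambda^{-1-1/d}$, and (1) is recovered.

To compare estimators, call a stationary random signed measure $W=\sum_{x\in X}w_x\delta_x$ a *weighting* of $X$ if $\mathbb EW(A)=V(A)$ and $\mathbb E|W|(A)^2<\infty$ for all bounded Borel sets $A$. If $X$ has intensity $\lambda$ and finite second moments, counting is the weighting $X/\lambda$. For a bounded set $A$ of positive volume and finite perimeter $S(A)$, put
$$\sigma^2(W)=\lim_{R\to\infty}\frac1R\int_0^R\int_{SO(d)}\frac{\operatorname{Var}W(r\vartheta A)}{S(rA)}\,d\vartheta\,dr ,\tag{2}$$
where $d\vartheta$ is the Haar probability measure. By Lemma 5 the limit exists, possibly infinite, and does not depend on $A$. The mean over $r$ removes the oscillations which occur for lattices. For convex $A$ it can be omitted if $W$ is isotropic and has a spectral density (Corollary 11).

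THEOREM 2. *There are positive constants $c_d,c_d'$ with the following properties. Every weighting $W$ of a stationary point process $X$ satisfies*
$$\sigma^2(W)\ge c_d\,\mathbb E\rho^{d+1}.$$
*If $\mathbb E\rho^{d+1}<\infty$, there is a nonnegative weighting with $\sigma^2(W)\le c_d'\,\mathbb E\rho^{d+1}$. For $d\le3$ the Voronoi measure $\mu$ is such a weighting, and hence*
$$\sigma^2(\mu)\le \frac{c'_d}{c_d}\,\inf_W\sigma^2(W).$$
*In $\mathbb R^3$ one has $\sigma^2(\mu)\le3\pi\,\mathbb E\rho^4$.*

Thus for $d\le3$ the general principle holds up to a constant factor, against counting and against every other choice of weights.

A weighting is *hyperuniform* [26] if $\operatorname{Var}W(rB^d)=o(r^d)$ as $r\to\infty$, where $B^d$ is the unit ball. This weaker property survives in one more dimension. Beyond that some mixing is needed. Let $\alpha(t)$ be the supremum of $|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|$ over events $E,E'$ determined by the restrictions of $X$ to two balls of radius $t$ whose centers have distance $3t$.

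THEOREM 3. *Let $X$ be stationary with $\mathbb E\rho^d<\infty$.*

(a) *For $d\le4$ the measure $\mu$ is hyperuniform. For $d\ge4$ one has $\operatorname{Var}\mu(rB^d)=o(r^{2d-4})$.*

(b) *Let $d\ge4$, let all moments of $\rho$ be finite, and let $\alpha(t)=O(t^{-a})$. If $a>d-4$, then $\mu$ is hyperuniform. If $a>d-3$, then $\sigma^2(\mu)<\infty$.*

The last theorem shows that the factor in Theorem 2 cannot be replaced by one, and that the critical dimensions and both mixing rates are sharp.

THEOREM 4. (a) *For every $d\ge2$ there is a randomly shifted periodic set $X$ with $\sigma^2(X/\lambda)<\sigma^2(\mu)$.*

(b) *Let $d\ge4$ and $0<a\le d-3$. There is a stationary process with $\alpha(t)=O(t^{-a})$ and all moments of $\rho$ finite, for which*
$$\sigma^2(\mu)=\infty\qquad\text{and}\qquad\liminf_{r\to\infty}\frac{\operatorname{Var}\mu(rB^d)}{r^{2d-4-a}}>0 .\tag{3}$$

(c) *For the same $d$ and $a$ there is a stationary isotropic process with bounded $\rho$ which satisfies (3), although $\operatorname{Var}X(rB^d)=O(r^{d-1})$.*

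In particular, for $d\ge5$ the Voronoi weights can destroy the hyperuniformity of a point process.

REMARK 1. Isotropy is needed in Theorem 1. For the randomly shifted lattice $\mathbb Z^d$ and an axis-parallel cube of side $r\in\mathbb N+\frac12$, the variance has order $r^{2d-2}$. The exponent in the moment condition of Theorem 3 is also optimal. Indeed, $\operatorname{Var}W(rB^d)\ge V(rB^d)^2\,\mathbb P(\rho>r)$, so a hyperuniform weighting can exist only if $\mathbb P(\rho>r)=o(r^{-d})$.

REMARK 2. Hyperuniformity of Voronoi weights has been observed numerically, for example in [6]. Klatt, Last, Lotz and Yogeshwaran [14] derive hyperuniformity of transports of Lebesgue measure from mixing conditions. Without mixing, bounded displacements preserve the hyperuniformity of a lattice only for $d\le2$ [7]. The result closest to Theorem 3(a) is due to Lotz and Klatt [17], who build on [9]. They show that collapsing each cell of an equal-volume tiling to its *centroid* gives hyperuniformity for $d\le4$, under a moment condition. In their setting the first order error vanishes in each cell. For Voronoi nuclei it does not.

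REMARK 3. The substitute for this vanishing is that the vector from a point to its nucleus is the gradient of a stationary function. One integration by parts then removes the first order error. Sibson's identity [23] is a relative of this observation. Theorem 1 needs in addition a bound for Fourier transforms of convex bodies which is uniform in the body (Theorem 10).

Our results apply to deterministic quadrature. Take a finite subset of the torus $\mathbb R^d/\mathbb Z^d$, $d\le3$, extend it periodically and shift it at random. Then Corollary 9 and (8) say that the Voronoi weights minimize, up to a constant independent of the nodes, the worst-case error in the Sobolev space $H^s$ for all $d/2<s\le2$. Krieg and Sonnleitner [15] characterized the error of optimal weights on convex domains by a moment of the distance function. The lack of a geometric description of nearly optimal weights is noted in [24].

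We have not determined the best constants in Theorem 2. Background on convex bodies and on stochastic geometry is in [20, 21].

We write $B(y,r)$ for closed balls, $\kappa_d=V(B^d)$, and $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$. Unless stated otherwise, $c$ denotes positive constants depending only on $d$. Let $\rho(y)$ be the distance from $y$ to $X$. Let $n(y)$ be the nearest point of $X$, which is unique for almost all $y$, and put $h(y)=n(y)-y$. Then $\mu(f)=\int f(n(y))\,dy$ and
$$h=-\nabla(\rho^2/2)\quad\text{almost everywhere}.\tag{4}$$
If $f\ge0$, and $g\ge0$ is a random field jointly stationary with $X$, then
$$\mathbb E\int f(n(y))g(y)\,dy=\mathbb E\int f(y+h(0))g(0)\,dy=\mathbb Eg(0)\int f\,dx .\tag{5}$$

**2. Spectral measures.** Every locally square integrable stationary random signed measure $W$ has a unique symmetric spectral measure $\Psi_W$, for which
$$\operatorname{Var}W(f)=\int|\hat f(k)|^2\,\Psi_W(dk)\tag{6}$$
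whenever $f$ is bounded and measurable with bounded support. The $\Psi_W$-measures of unit balls are uniformly bounded; see [3], Section 4. A square integrable stationary field has a finite spectral measure whose mass is its variance.

Fix a smooth radial probability density $\varphi$ supported in $B^d$, and put
$$\varphi_L(x)=L^{-d}\varphi(x/L),\qquad F_W(L)=\operatorname{Var}W(\varphi_L).$$
Since $\hat\varphi_L(k)=\hat\varphi(Lk)$, Fubini's theorem gives for $s>0$
$$\int|k|^{-2s}\,\Psi_W(dk)=c_{d,s}\int_0^\infty L^{2s-1}F_W(L)\,dL .\tag{7}$$
Both sides are infinite if $\Psi_W$ has an atom at the origin. For a weighting, $W(\varphi_L)$ has mean one and vanishes when $\rho>L$. Hence $F_W(L)\ge\mathbb P(\rho>L)$, and
$$\int|k|^{-2s}\,\Psi_W(dk)\ge\frac{c_{d,s}}{2s}\,\mathbb E\rho^{2s}.\tag{8}$$
Testing with functions supported in the holes is a standard device in quadrature theory; compare [15].

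Part (a) of the next lemma goes back to Kendall [13] in the case of lattices; see [1, 12] for related results on sets of finite perimeter. Part (b) is a form of the spectral criterion in [4]. We prove the versions needed here.

LEMMA 5. *Let $W$ be a weighting.*

(a) *The limit (2) exists, and with $b_d=(2\pi)^d/(\pi d\kappa_d)$,*
$$\sigma^2(W)=b_d\int|k|^{-d-1}\,\Psi_W(dk).$$

(b) *If $F_W(L)=o(L^{-\beta})$ as $L\to\infty$, where $0<\beta<d+1$, then $\operatorname{Var}W(rB^d)=o(r^{2d-\beta})$.*

PROOF. For a unit vector $u$, the quotient $V(A\triangle(A+tu))/t$ is bounded by $\int_{\partial^*A}|u\cdot\nu|\,dS$ and converges to it as $t\downarrow0$ [10]. Here $\nu$ is the normal of the reduced boundary $\partial^*A$. With a standard Gaussian vector $G$, Plancherel's theorem yields
$$\Phi(s):=\int(1-e^{-s|\xi|^2})|\hat{\mathbf 1}_A(\xi)|^2d\xi=\frac{(2\pi)^d}2\,\mathbb EV\bigl(A\triangle(A+\sqrt{2s}\,G)\bigr).$$
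So $\Phi(s)\le(2\pi)^d\sqrt{s/\pi}\,S(A)$, with asymptotic equality as $s\to0$. Because $\Phi$ is concave, $\Phi'(s)\le\Phi(s)/s$ and $\Phi'(s)\sim(2\pi)^dS(A)/(2\sqrt{\pi s})$. Put
$$U(T)=\int_{|\xi|\le T}|\xi|^2|\hat{\mathbf 1}_A(\xi)|^2d\xi .$$
We have $U(T)\le e\,\Phi'(T^{-2})\le cS(A)T$. Karamata's Tauberian theorem ([8], Section XIII.5) gives
$$\frac{U(T)}{d\kappa_dS(A)T}\to b_d\qquad(T\to\infty).\tag{9}$$
An atom of $\Psi_W$ at the origin makes both sides in (a) infinite. Otherwise, by (6), the mean in (2) equals
$$\int\frac{U(R|k|)}{d\kappa_dS(A)R|k|}\,|k|^{-d-1}\,\Psi_W(dk).$$
Now (a) follows from dominated convergence, or from Fatou's lemma if the limiting integral is infinite.

For (b), note that $\hat\varphi\ge\cos1$ on $B^d$. The assumption therefore gives $\Psi_W(tB^d)=o(t^\beta)$ as $t\to0$. Given $\varepsilon>0$, choose $\delta$ such that $\Psi_W(tB^d)\le\varepsilon t^\beta$ for $t\le2\delta$. Insert the classical bound $|\hat{\mathbf 1}_{rB^d}(k)|^2\le cr^{2d}(1+r|k|)^{-d-1}$ into (6). The range $|k|>\delta$ contributes $O(r^{d-1})$. For $r\ge1/\delta$ the rest is at most
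$$cr^{2d}\sum_{j\ge0}2^{-j(d+1)}\varepsilon(2^j/r)^\beta=c_{d,\beta}\,\varepsilon\, r^{2d-\beta}.\qquad\square$$

Lemma 5 and (8) with $2s=d+1$ prove the lower bound in Theorem 2. Since $\mathbb P(\rho\le t)\le\lambda\kappa_dt^d$, this bound includes the estimate $\sigma^2(W)\ge c\lambda^{-1-1/d}$, a form of Beck's theorem [2].

**3. A second order identity for Voronoi cells.** We first control the mass which is moved over long distances. For an integer $m\ge1$ put
$$\omega_m(t)=t^{2m}\quad(0\le t\le1),\qquad\omega_m(t)=t^d\quad(t>1).$$
Then
$$\int_0^\infty L^{2s-1}\omega_m(r/L)\,dL=\Bigl(\frac1{2m-2s}+\frac1{2s-d}\Bigr)r^{2s}\qquad\text{if }d<2s<2m.\tag{10}$$
By the Cauchy–Schwarz inequality, every stationary field $g$ satisfies
$$\mathbb E\Bigl(L^{-d}\int_{B(0,2L)}|g(y)|\,dy\Bigr)^2\le c\,\mathbb Eg(0)^2 .\tag{11}$$

LEMMA 6. *For $y\in\mathbb R^d$ let $\tau_y$ be a random signed measure on $B(y,r(y))$ with total variation at most $c$. Assume that the field $(r(y),\tau_y(y+\cdot))$ is stationary. Then*
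$$\mathbb E\Bigl(L^{-d}\int_{\{r>L\}}|\tau_y|(B(0,L))\,dy\Bigr)^2\le c\,\mathbb E\bigl[(r(0)/L)^d\,\mathbf 1(r(0)>L)\bigr].$$

PROOF. Write the square as an integral over pairs $(y,y')$. At the cost of a factor two we may restrict it to $r(y')\le r(y)$. Then only points $y'\in B(0,2r(y))$ contribute, and the square is at most
$$cL^{-2d}\int r(y)^d\,\mathbf 1(r(y)>L)\,|\tau_y|(B(0,L))\,dy .$$
Take expectations, shift $y$ to the origin, and use $\int|\tau_0|(B(-y,L))\,dy\le cL^d$. $\square$

THEOREM 7. *If $\mathbb E\rho^d<\infty$, then $\mu$ is a weighting, and for all $L>0$*
$$F_\mu(L)\le c\,\mathbb E\,\omega_2(\rho/L).$$

PROOF. Unbiasedness follows from (5). Apply Lemma 6 to $\tau_y=\delta_{n(y)}-\delta_y$ and $r=\rho$. The points $y$ with $\rho(y)\le L$ contribute at most $\kappa_d(2L)^d$ to $\mu(B(0,L))$, so $\mu$ is locally square integrable.

By (4), the Lipschitz function $\frac12\min(\rho,L)^2$ has gradient $-h\,\mathbf 1(\rho\le L)$. Integrating by parts, we obtain
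$$\begin{aligned}\mu(\varphi_L)-1={}&\frac12\int\min(\rho,L)^2\,\Delta\varphi_L\,dy\\&+\int_{\{\rho\le L\}}\bigl(\varphi_L(y+h)-\varphi_L(y)-h\cdot\nabla\varphi_L(y)\bigr)dy+\int_{\{\rho>L\}}\tau_y(\varphi_L)\,dy .\end{aligned}\tag{12}$$
The first two integrands vanish outside $B(0,2L)$ and are bounded by $cL^{-d}\min(\rho/L,1)^2$. Use (11) for them, and Lemma 6 for the third term. $\square$

Together with (7) and (10), this covers the exponents $d<2s<4$. Dimension three requires the endpoint $2s=4$, for which we use an exact formula.

By (5) the cells have finite volume, and being convex they are bounded. Let $u(y)=(y-n(y))/\rho(y)$, and let $R(y)$ be the distance from $n(y)$ to the boundary of its cell in direction $u(y)$. Define the stationary matrix field
$$M=\frac{\rho^2}2\,I+\frac{R^d-\rho^d}{d\,\rho^{d-2}}\;u\otimes u .$$
Matrices carry the Hilbert–Schmidt inner product, and $\nabla^2f$ is the Hessian of $f$.

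THEOREM 8. *For every smooth $f$ with compact support,*
$$\mu(f)-\int f\,dy=\int\langle M,\nabla^2f\rangle\,dy .$$
*For $d\in\{2,3\}$ one has $\mathbb E|M(0)|^2=\frac d2\,\mathbb E\rho^4$.*

PROOF. Only finitely many cells meet the support of $f$. If $y=x+ru$ lies in the cell of $x$, then
$$f(x)-f(y)=h(y)\cdot\nabla f(y)+\int_0^rt\,\partial_u^2f(x+tu)\,dt .$$
By (4), the integral of the first term over $\mathbb R^d$ is $\frac12\int\rho^2\Delta f$. Integrate the second term over the cell in polar coordinates about $x$. The direction $u$ contributes
$$\int_0^Rr^{d-1}\int_0^rt\,\partial_u^2f(x+tu)\,dt\,dr=\int_0^R\frac{R^d-t^d}{d\,t^{d-2}}\,\partial_u^2f(x+tu)\,t^{d-1}dt .$$
This proves the identity.

Along such a ray, for $d=2$,
$$\int_0^R|M|^2\,t\,dt=\int_0^R\frac{t^4+R^4}4\,t\,dt=\frac{R^6}6 ,$$
and for $d=3$,
$$\int_0^R|M|^2\,t^2dt=\int_0^R\Bigl(\frac{3t^6}4+\frac{t^3(R^3-t^3)}3+\frac{(R^3-t^3)^2}9\Bigr)dt=\frac32\cdot\frac{R^7}7 .$$
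Thus $|M|^2$ and $\frac d2\rho^4$ have the same integral over every cell. By (5) they have the same expectation. $\square$

COROLLARY 9. *Let $d\in\{2,3\}$, $d/2<s\le2$ and $\mathbb E\rho^{2s}<\infty$. Then*
$$\int|k|^{-2s}\,\Psi_\mu(dk)\le c'_{d,s}\,\mathbb E\rho^{2s},\qquad\text{with } c'_{d,2}=d/2 .$$

PROOF. For $s<2$ combine Theorem 7 with (7) and (10).

Let $s=2$. The entries of $M$ are square integrable, and their cross spectral measures $\Psi_{ij,i'j'}$ form a positive semidefinite matrix. Such a matrix is bounded by its trace times the identity. Theorem 8 and the uniqueness of spectral measures give
$$\Psi_\mu(dk)=\sum k_ik_jk_{i'}k_{j'}\,\Psi_{ij,i'j'}(dk)\le|k|^4\sum_{i,j}\Psi_{ij,ij}(dk).$$
The measure $\sum\Psi_{ij,ij}$ has mass $\sum\operatorname{Var}M_{ij}(0)\le\frac d2\mathbb E\rho^4$. In particular, $\Psi_\mu$ has no atom at the origin, and the claim follows. $\square$

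Taking $2s=d+1$ and using $b_3=2\pi$, we obtain the assertions of Theorem 2 about $\mu$.

**4. Convex bodies.** Theorem 1 involves no mean over dilations, and its constant does not depend on $K$. Both features come from the next result. With a constant depending on $K$, it is due to Podkorytov [18] for $d=2$ and to Brandolini, Hofmann and Iosevich [5] in general. As in [5], we separate the part of the boundary where the phase can be stationary from the rest.

THEOREM 10. *For every convex body $K\subset\mathbb R^d$ and every $t>0$,*
$$\int_{S^{d-1}}|\hat{\mathbf 1}_K(tu)|^2\,du\le c_d\,S(K)\,t^{-d-1}.$$

PROOF. By scaling and approximation we may assume that $t=1$ and that $\partial K$ is smooth, with outer unit normal $\nu$. The divergence theorem gives
$$\hat{\mathbf 1}_K(u)=i\int_{\partial K}(u\cdot\nu)\,e^{-iu\cdot x}\,dS .\tag{13}$$
By John's theorem we can choose orthonormal coordinates in which $K$ lies in an axis-parallel box $P$ and contains a translate of $d^{-3/2}P$. Thus $S(P)\le cS(K)$.

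Put $\eta=1/(10\sqrt d)$. Using a partition of unity, it suffices to estimate $\int\chi|\hat{\mathbf 1}_K|^2du$, where $\chi\ge0$ is smooth and supported in a cap $|u-u_0|<\eta/2$. Choose a signed coordinate vector $e$ with $e\cdot u_0\ge10\eta$, and let $w$ be the width of $P$ in direction $e$.

Call $E\subset\partial K$ *transversal* if, for all $x,y\in E$ with $|x-y|\ge1/\eta$, the unit vector $z=(y-x)/|y-x|$ has distance at least $\eta$ from $\pm u_0$. We use two kinds of transversal sets.

- A subset of a slab of width one orthogonal to $e$ is transversal, because $|z\cdot e|\le\eta$.
- Each of the sets $E_\pm=\{\pm\nu\cdot u_0\ge\eta\}$ is transversal, because convexity gives $z\cdot\nu(x)\le0\le z\cdot\nu(y)$.

Let $E$ be transversal. Suppose that $b(x,u)$ and its $u$-derivatives up to order $d+1$ are bounded by $q(x)$ on the cap. Then
$$\int\chi(u)\Bigl|\int_Eb(x,u)e^{-iu\cdot x}dS\Bigr|^2du\le c\sum_C\Bigl(\int_{E\cap C}q\,dS\Bigr)^2,\tag{14}$$
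where $C$ runs through the half-open unit lattice cubes. To see this, expand the square. For $|x-y|\ge1/\eta$ the phase $u\cdot(x-y)$ has spherical gradient of length at least $c|x-y|$ on the cap. After $d+1$ integrations by parts, the $u$-integral is bounded by $cq(x)q(y)(1+|x-y|)^{-d-1}$. The last factor is summable over the lattice, which gives (14).

By convexity, $\partial K\cap C$ has area at most $2d$. For $q\le c$ the right-hand side of (14) is therefore at most $cS(K)$. If $w\le1$, all of $\partial K$ is transversal and we are done.

Let $w>1$. Choose a smooth function $\zeta$ which equals one on $[-\eta,\eta]$ and vanishes outside $[-2\eta,2\eta]$. The part of (13) with the factor $1-\zeta(\nu\cdot u_0)$ is carried by $E_+\cup E_-$, so it contributes at most $cS(K)$.

For the remaining part we integrate by parts along the tangent field $Z=e-(e\cdot\nu)\nu$. If $u$ lies in the cap and $|\nu\cdot u_0|\le2\eta$, then $u\cdot Z\ge7\eta$. Hence
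$$g(\nu,u)=\zeta(\nu\cdot u_0)\,\frac{u\cdot\nu}{u\cdot Z}$$
is smooth, with bounds depending only on $d$. With the divergence taken on $\partial K$,
$$i\int_{\partial K}\zeta(\nu\cdot u_0)(u\cdot\nu)e^{-iu\cdot x}dS=\int_{\partial K}\operatorname{div}(gZ)\,e^{-iu\cdot x}dS .\tag{15}$$
Let $\mathcal L$ be the Weingarten map, which is positive semidefinite, and let $H$ be its trace. Then $\operatorname{div}Z=-(e\cdot\nu)H$ and
$$\operatorname{div}(gZ)=\nabla_\nu g\cdot\mathcal LZ-g\,(e\cdot\nu)H .$$
So we may take $q=c(|\mathcal LZ|+|e\cdot\nu|H)$ in (14). Since $|\mathcal LZ|^2\le H\,(Z\cdot\mathcal LZ)$, we have
$$q^2\le cHp,\qquad p=Z\cdot\mathcal LZ+(e\cdot\nu)^2H .$$

The points $x+s\nu(x)$ with $x\in\partial K\cap C$ and $0\le s\le1$ fill a subset of $C+B^d$ whose volume is at least $\frac12\int_{\partial K\cap C}H\,dS$. Thus this integral is at most $c$. By the Cauchy–Schwarz inequality,
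$$\Bigl(\int_{\partial K\cap C}q\,dS\Bigr)^2\le c\int_{\partial K\cap C}p\,dS.$$
The hyperplanes $e\cdot x\in\mathbb Z$ cut $\partial K$ into at most $3w$ transversal pieces. Apply (14) to each piece and the Cauchy–Schwarz inequality to their sum. It follows that (15) contributes at most $cw\int_{\partial K}p\,dS$.

It remains to bound this quantity. Because $\operatorname{div}((e\cdot\nu)Z)=Z\cdot\mathcal LZ-(e\cdot\nu)^2H$, the two terms of $p$ have equal integrals. Therefore
$$\int_{\partial K}p\,dS\le2\int_{\partial K}|e\cdot\nu|H\,dS=4S'(K|e^\perp),$$
where $S'$ is the surface area of the projection within $e^\perp$. The last equality is the derivative at $\varepsilon=0$ of the projection formula
$$2V_{d-1}\bigl((K+\varepsilon B^d)|e^\perp\bigr)=\int_{\partial K}|e\cdot\nu|\det(I+\varepsilon\mathcal L)\,dS .$$
Finally, $wS'(K|e^\perp)\le wS'(P|e^\perp)\le S(P)\le cS(K)$. $\square$

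COROLLARY 11. *Let $W$ be a weighting and $K$ a convex body. Assume that $W$ is isotropic or that $K$ is a ball. Then*
$$\operatorname{Var}W(K)\le c_d\,\sigma^2(W)\,S(K).$$
*If moreover $\Psi_W$ is absolutely continuous, then $\operatorname{Var}W(rK)/S(rK)\to\sigma^2(W)$ as $r\to\infty$.*

PROOF. We may assume $\Psi_W(\{0\})=0$. Put
$$J(t)=\frac{t^{d+1}}{d\kappa_dS(K)}\int_{S^{d-1}}|\hat{\mathbf 1}_K(tu)|^2du.$$
Under either assumption,
$$\frac{\operatorname{Var}W(rK)}{S(rK)}=\int J(r|k|)\,|k|^{-d-1}\,\Psi_W(dk).$$
Theorem 10 says that $J\le c$, which gives the inequality. By (9) the Cesàro means of $J$ tend to $b_d$. So the bounded functions $J(r\,\cdot)$ converge to $b_d$ when tested against indicators of intervals, and hence against all integrable functions. This proves the second claim if $\sigma^2(W)<\infty$. The infinite case follows by truncation. $\square$

Theorem 1 follows from Corollary 9, Lemma 5(a) and Corollary 11.

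**5. Optimal weights.** To complete the proof of Theorem 2, we construct a nonnegative weighting of optimal order in every dimension. The idea of reproducing polynomials on the scale of the nearby holes is taken from quadrature theory [15]. Matching of moments is used for point processes in [9, 17].

Assume $\mathbb E\rho^{d+1}<\infty$. For a constant $\Lambda=\Lambda(d)\ge2$, chosen below, define
$$r(y)=\sup_z\bigl(\Lambda\rho(z)-\tfrac12|y-z|\bigr)>0 .$$
Only points $z$ with $|z|<2\Lambda\rho(z)$ matter for $r(0)$. For such $z$ and $x\in B(z,\rho(z)/2)$ we have $\rho(x)\ge\rho(z)/2$ and $|x|\le(4\Lambda+1)\rho(x)$. Hence
$$r(0)^{d+1}\le c\int\rho(x)\,\mathbf 1\bigl(|x|\le(4\Lambda+1)\rho(x)\bigr)\,dx ,$$
and stationarity gives $\mathbb Er(0)^{d+1}\le c\,\mathbb E\rho^{d+1}$. In particular $r$ is finite. It is $\frac12$-Lipschitz and satisfies $r\ge\Lambda\rho$.

Lebesgue measure decomposes as $\int m_y\,dy$, where
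$$m_y(dx)=\frac{\mathbf 1(|x-y|<r(x))}{\kappa_dr(x)^d}\,dx .$$
By the Lipschitz property, $m_y$ is carried by $B(y,2r(y))$, has mass at most $3^d$, and has density at least $\kappa_d^{-1}(2r(y))^{-d}$ on $B(y,r(y)/2)$. Every point of $B(y,2r(y))$ lies within distance $2r(y)/\Lambda$ of the finite set $X_y=X\cap B(y,3r(y))$.

Let $p$ be a polynomial of degree less than $d$ which is nonnegative on $X_y$. Let $\|p\|$ be its maximum norm on $B(y,3r(y))$. Scaling and the equivalence of norms on polynomials give
$$p\ge-c_1\|p\|/\Lambda\quad\text{on }B(y,2r(y)),\qquad\int|p|\,dm_y\ge c_2\|p\| ,$$
with $c_1,c_2$ independent of $\Lambda$. So $\int p\,dm_y\ge0$ once $\Lambda\ge2\cdot3^dc_1/c_2$. By Farkas' lemma there is a nonnegative measure $Q_y$ on $X_y$ which agrees with $m_y$ on all polynomials of degree less than $d$. We take the one whose weight vector has least Euclidean norm. This choice is measurable and commutes with translations.

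Put $W=\int Q_y\,dy$. As in (5), its intensity is $\mathbb EQ_0(\mathbb R^d)=\mathbb Em_0(\mathbb R^d)=1$. Lemma 6, applied to $\tau_y=Q_y-m_y$ with radius $3r(y)$, shows that $W$ is locally square integrable. We have
$$W(\varphi_L)-1=\int\tau_y(\varphi_L)\,dy .$$
If $3r(y)\le L$, the integrand vanishes for $|y|>2L$, and by Taylor's formula it is bounded by $cL^{-d}(r(y)/L)^d$. Now (11) and Lemma 6 give $F_W(L)\le c\,\mathbb E\,\omega_d(3r(0)/L)$. Since $d<d+1<2d$, formulas (7) and (10) yield
$$\sigma^2(W)\le c\,\mathbb Er(0)^{d+1}\le c\,\mathbb E\rho^{d+1}.$$
This completes the proof of Theorem 2.

**6. Hyperuniformity and mixing.** In this section we prove Theorem 3. By Lemma 5(b), part (a) follows from
$$F_\mu(L)=o(L^{-\min(d,4)}).\tag{16}$$

For $d\le3$, the variable $L^d\omega_2(\rho/L)$ is bounded by $\rho^d$ and tends to zero. Theorem 7 and dominated convergence give (16).

Let $d\ge4$. By Lemma 6, the last term of (12) has second moment $o(L^{-d})$. The other two terms add up to
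$$\frac12\int\langle\rho^2I+h\otimes h,\nabla^2\varphi_L\rangle\,dy\tag{17}$$
plus the integral over $B(0,2L)$ of a function bounded by $cL^{-d-2}\rho^2\min(\rho/L,1)$. By (11) and dominated convergence, this error has second moment $o(L^{-4})$.

The entries of $\rho^2I+h\otimes h$ have finite spectral measures $\Psi_{ij}$. The variance of (17) is at most
$$cL^{-4}\sum_{i,j}\int|Lk|^4|\hat\varphi(Lk)|^2\,\Psi_{ij}(dk).$$
The integrand is bounded and tends to zero for every $k$, including $k=0$. This proves (16).

In part (b), constants may depend on the law of $X$. Take $m=d+2$ and expand $\varphi_L(y+h)$ up to degree $m-1$. By (4),
$$\mu(\varphi_L)-1=\frac12\int\rho^2\Delta\varphi_L\,dy+\sum_{2\le|j|<m}\frac1{j!}\int h^j\,\partial^j\varphi_L\,dy+\mathcal R ,\tag{18}$$
where $j$ is a multi-index and
$$|\mathcal R|\le cL^{-d}\int_{B(0,2L)}(\rho/L)^m\,dy+\int_{\{\rho>L\}}\varphi_L(n(y))\,dy .$$
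From (11) and Lemma 6 we get $\mathbb E\mathcal R^2=O(L^{-2m})$.

Let $p$ be a polynomial of degree less than $m$, and let $t=|y|/3\ge1$. For $0<\varepsilon<1$, the variable $p(h(y))\mathbf 1(\rho(y)\le t^\varepsilon)$ is determined by $X\cap B(y,t)$ and is bounded by $ct^{\varepsilon m}$. Its covariance with the same variable at the origin is therefore at most $ct^{2\varepsilon m}\alpha(t)$. The truncation changes the covariance by a quantity that decays faster than every power of $t$. Thus, for each $0<b<\min(a,d)$,
$$\bigl|\operatorname{Cov}\bigl(p(h(0)),p(h(y))\bigr)\bigr|\le c(1+|y|)^{-b}.$$
For $L\ge1$, each integral in (18) consequently has variance at most
$$cL^{-4-d}\int_{B(0,2L)}(1+|y|)^{-b}dy .$$
Hence $F_\mu(L)=O(L^{-4-b})$.

If $a>d-4$, choose $b>d-4$ and use Lemma 5(b). If $a>d-3$, choose $b>d-3$. Then $L^dF_\mu(L)$ is integrable at infinity, and by Theorem 7 it is bounded near zero. By (7), $\sigma^2(\mu)<\infty$.

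**7. Counterexamples.** It remains to prove Theorem 4. In this section constants may depend on the construction.

For part (a), let $T$ be the vertex set of the equilateral triangle in the $(x_1,x_2)$-plane with center $0$ and one vertex $e_1$. Let $X$ be a uniform random shift of $\mathbb Z^d+\delta T$. For periodic weights $w_p\ge0$, $p\in T$, with sum one, Lemma 5 gives
$$\sigma^2(W)=b_d\sum_{k\in2\pi\mathbb Z^d\setminus\{0\}}|k|^{-d-1}\Bigl(1-\sum_{p\ne q}w_pw_q\bigl(1-\cos\delta k\cdot(p-q)\bigr)\Bigr).$$
By Riemann summation, $\sum_k|k|^{-d-1}(1-\cos\delta k\cdot x)\sim c\delta|x|$ as $\delta\to0$. Thus, uniformly in the weights,
$$\sigma^2(W)=c_0-c\delta\Bigl(1-\sum_pw_p^2\Bigr)+o(\delta).$$
The sum $\sum w_p^2$ is minimal exactly for equal weights. The Voronoi weight of $\delta e_1$ tends to the area of the part of $[-\frac12,\frac12]^2$ within angle $\pi/3$ of $e_1$. This area is $\frac12-\frac1{4\sqrt3}\ne\frac13$. Hence counting is strictly better for small $\delta$.

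For parts (b) and (c) we construct two finite patterns whose counting measures agree to high order, while their Voronoi measures differ at second order. A field with long range correlations then chooses between them.

*The two patterns.* Let $m=2d$. Following Prouhet's classical construction, split $\{0,\dots,2^m-1\}$ into the sets $P_0$ and $P_1$ of numbers with even and odd binary digit sum. The extreme elements are $0$ and $2^m-1$ for $P_0$, and $1$ and $2^m-2$ for $P_1$. For $0<\delta<2^{-m-1}$ put
$$G_i=\{\pm e_1,\dots,\pm e_d\}\cup\{\delta je_1:j\in P_i\},\qquad i=0,1 .$$
The difference $\tau'$ of their counting measures satisfies
$$|\hat\tau'(k)|=\prod_{l=0}^{m-1}|1-e^{-i2^l\delta k_1}|\le c\min(1,|k|^m).\tag{19}$$

Let $n_i$ and $\rho_i$ be the nearest point map and the distance function of $G_i$. The cells of the points $\delta je_1$ lie in $[-1,1]^d$, so $n_0=n_1$ almost everywhere outside this cube. Define
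$$\tau(f)=\int\bigl(f(n_1(z))-f(n_0(z))\bigr)dz .$$
This is a finite signed measure of total mass zero. By (4), $|n_i(z)|^2=|z|^2-z\cdot\nabla\rho_i^2+\rho_i^2$, and integration by parts gives
$$\int|x|^2\,\tau(dx)=(d+1)\int(\rho_1^2-\rho_0^2)\,dz .$$
As $\delta\to0$, the quotient $(\rho_1^2-\rho_0^2)/\delta$ stays bounded and tends almost everywhere to $2|z_1|\mathbf 1(z\in[-\frac12,\frac12]^d)$. We fix $\delta$ so small that $\int|x|^2d\tau>0$. The mean of $\hat\tau$ over the sphere of radius $t$ is $-\frac{t^2}{2d}\int|x|^2d\tau+O(t^4)$. Hence
$$\int_{S^{d-1}}|\hat\tau(tu)|^2du\ge ct^4\quad\text{for small }t.\tag{20}$$

*The choosing field.* Let $\xi$ be the indicator of the union of a Poisson process of balls $B(x,s)$ with intensity $s^{-d-a-1}\mathbf 1(s\ge1)\,ds\,dx$. Its covariance function is a positive multiple of $e^{g}-1$, where
$$g(x)=\int_1^\infty V\bigl(B(0,s)\cap B(x,s)\bigr)\,s^{-d-a-1}ds .$$
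All powers of $g$ are positive definite. So $\Psi_\xi$ dominates a multiple of the spectral measure of $g$. For $|k|\le\frac12$ the latter has density
$$(2\pi)^{-d}\int_1^\infty|\hat{\mathbf 1}_{sB^d}(k)|^2s^{-d-a-1}ds\ge c\int_{1/(2|k|)}^{1/|k|}s^{d-a-1}ds=c|k|^{a-d}.\tag{21}$$

*The process.* Let $Y$ be an almost surely nonempty stationary point process, independent of $\xi$, whose points have mutual distances at least $10\sqrt d$. Put
$$X=\bigcup_{y\in Y}\bigl(y+G_{\xi(y)}\bigr).$$
A point of a cube $y+[-1,1]^d$ has its nucleus in $y+G_{\xi(y)}$. A point outside all these cubes has its nucleus in $Y+\{\pm e_1,\dots,\pm e_d\}$, whatever $\xi$ is. Therefore
$$\mu=\mu_0+\sum_{y\in Y}\xi(y)\,\tau(\cdot-y),$$
where $\mu_0$ is the Voronoi measure of $Y+G_0$. If $\gamma$ is the intensity of $Y$, conditioning on $\xi$ gives
$$\operatorname{Var}\mu(f)\ge\operatorname{Var}\mathbb E(\mu(f)\mid\xi)=\gamma^2\int|\hat f|^2|\hat\tau|^2\,d\Psi_\xi .$$
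By (20) and (21), there is a $k_0>0$ such that every radial $f$ satisfies
$$\operatorname{Var}\mu(f)\ge c\int_{|k|\le k_0}|\hat f(k)|^2|k|^{4+a-d}dk .$$
Restricting the integral to $|k|\le1/r$, respectively $|k|\le1/L$, we obtain for large $r$ and $L$
$$\operatorname{Var}\mu(rB^d)\ge cr^{2d-4-a},\qquad F_\mu(L)\ge cL^{-4-a}.$$
Since $a\le d-3$, formula (7) shows that $\sigma^2(\mu)=\infty$. This is (3). Only the choice of $Y$ remains.

For part (b), let $Y$ consist of those points of a unit Poisson process which have no other point within distance $10\sqrt d$. This process has a finite range of dependence, so all moments of $\rho$ are finite. Consider two balls of radius $t+1$ whose centers have distance $3t$, with $t$ large. A Poisson ball meeting both has radius at least $t/4$. The expected number of such balls is at most
$$\kappa_d\int_{t/4}^\infty(s+t+1)^ds^{-d-a-1}ds=O(t^{-a}).$$
When they are deleted, the restrictions of $X$ to the two concentric balls of radius $t$ become independent. Hence $\alpha(t)=O(t^{-a})$.

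For part (c), let $Y$ be a uniform random shift of $10\sqrt d\,\mathbb Z^d$. Then $\rho$ is bounded. The counting measure of $X$ is the sum of two stationary measures. The first is the counting measure of $Y+G_0$, whose spectral measure vanishes near the origin. The second is the convolution of $\tau'$ with $\sum_{y\in Y}\xi(y)\delta_y$, whose spectral measure carries the factor $|\hat\tau'|^2$. By (19), both spectral measures integrate $|k|^{-d-1}$. Now (6) gives $\operatorname{Var}X(rB^d)=O(r^{d-1})$.

Finally, rotate $X$ by an independent uniform rotation. The process becomes isotropic, and the variances of all radial statistics stay the same. This completes the proof of Theorem 4.
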